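\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\N}{N}

\title{Points of odd degree on Kummer varieties without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field and let $n\geq 3$ be odd. We construct an everywhere locally soluble Kummer variety over $k$ on which the least odd degree of a closed point is exactly $n$. It has a zero-cycle of degree $1$, yet it has a Brauer--Manin obstruction to the Hasse principle over every extension of $k$ of odd degree less than $n$. We also give an explicit everywhere locally soluble Kummer surface over $\Q$ with a cubic point and no rational point. All the results are unconditional.
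\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Kummer variety over a number field $k$. Its rational points lie in the Brauer--Manin set $X(\A_k)^{\Br X}$, and its zero-cycles satisfy an analogous condition. Colliot-Th\'el\`ene's conjecture \cite{CT95} predicts that the latter condition decides whether $X$ has a zero-cycle of degree $1$. Adapting a method of Liang \cite{Liang}, Balestrieri and Newton \cite{BN} proved this under the hypothesis that the Brauer--Manin obstruction decides the existence of rational points on $X$ over all finite extensions of $k$. Their proof finds a rational point over an extension of odd degree.

One may ask whether this extension is needed. It is not needed for quadrics, by Springer's theorem, or for intersections of two quadrics, by the Amer--Brumer theorem. Alexeev and Schreieder \cite{AS} have shown that on a smooth cubic surface, too, a zero-cycle of degree $1$ forces a rational point. Several facts suggest the same for Kummer varieties. Their points come from torsors of order at most $2$ under abelian varieties, and a non-trivial such torsor stays non-trivial over an extension of odd degree. By a theorem of Creutz and Viray \cite{CV}, their Brauer--Manin obstruction is $2$-primary. Under an assumption on the Brauer group, it persists over extensions of odd degree that split at the bad places \cite[\S6]{BN}.

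Our main result shows that the extension is needed, even for everywhere locally soluble varieties, and that its least possible degree can be any odd number.

\begin{theorem}\label{thm:main}
Let $k$ be a number field and let $n\geq 3$ be an odd integer. There is a Kummer variety $X$ over $k$, of dimension $3n-3$, such that:
\begin{enumerate}
\item $X(\A_k)\neq\emptyset$;
\item $X$ has a closed point of degree $n$, and hence a zero-cycle of degree $1$;
\item $X(\A_{k'})^{\Br X_{k'}}=\emptyset$ for every extension $k'/k$ of odd degree less than $n$.
\end{enumerate}
\end{theorem}

The case $n=3$ already occurs on a K3 surface.

\begin{theorem}\label{thm:surface}
The Kummer surface over $\Q$ with affine equation
\[
y^2=2(x^2+1)(x^2-2)(3z^4+10z^3+5z^2-10z+3)
\]
is everywhere locally soluble and has empty Brauer--Manin set. It has a point with $x=z=\theta$ over the cubic field $\Q(\theta)$, where $\theta^3+2\theta^2+1=0$.
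\end{theorem}

Both obstructions come from the reciprocity law for norms from the three quadratic subfields of a biquadratic field. This law is classical; see \cite[Exercise 5]{CF} and \cite{CT14}. The resulting Brauer class depends only on the quadratic twist to which a point lifts. We choose one factor of the underlying $2$-covering so that it determines this twist at a dyadic place $v$, over every extension of $k_v$ of degree less than $n-1$, but not over one particular extension of degree $n-1$. Interpolation then makes the variety pass through a point of degree $n$.

\begin{remark}
Varieties with a zero-cycle of degree $1$ and no rational point are well known in other classes, for instance conic bundle surfaces \cite{CTC}. On K3 surfaces of degree $2$, the Hasse principle can be obstructed by a Brauer class of odd order \cite{CN}; the theorem of \cite{CV} rules out this mechanism for Kummer varieties. Positive results for Kummer varieties and related surfaces, conditional on the finiteness of Tate--Shafarevich groups, are given in \cite{HS} and \cite{CTSS}.
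\end{remark}

\begin{remark}
This paper falls short of the main open problem behind \cite{BN}: it neither proves nor disproves Colliot-Th\'el\`ene's conjecture for Kummer varieties. It shows that the conjecture cannot be proved by finding rational points over odd-degree extensions whose degree is bounded independently of the variety.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:Kummer} describes the points of the Kummer varieties that we use. Section~\ref{sec:local} shows that the analogue of Springer's theorem does hold over non-dyadic local fields, which will give local solubility. The Brauer class is constructed in Section~\ref{sec:class}. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:surface} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\subsection{Notation and terminology}
All fields have characteristic $0$. A place or a local field is \emph{dyadic} if it is non-archimedean of residue characteristic $2$. For $s,t\in F^*$ we write $(s,t)\in\Br F$ for the class of the quaternion algebra. For $a\in k^*$ and a commutative $k$-algebra $R$, we write $\N_a$ for the norm from $R[\sqrt a]:=R[u]/(u^2-a)$ to $R$.

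We use Dirichlet's theorem on primes in ray classes in the following standard form. Let $S$ be a finite set of places of a number field $l$, containing the archimedean ones, and let $t_w\in l_w^*$ for $w\in S$. Then there are $t\in l^*$ and a place $w'\notin S$ such that $t\in t_wl_w^{*2}$ for $w\in S$, $t$ is a uniformiser at $w'$, and $t$ is a unit at all other places.

\section{Kummer varieties}\label{sec:Kummer}

Let $k$ be a field.

\begin{defn}
Let $A$ be an abelian variety over $k$ and let $T$ be a torsor under $A[2]$. The associated \emph{$2$-covering} is $Y=(A\times T)/A[2]$. Multiplication by $-1$ induces an involution $\iota$ of $Y$ with fixed locus $T$. If $\dim A\geq 2$, the \emph{Kummer variety} $\Kum Y$ is the quotient by $\iota$ of the blow-up of $Y$ along $T$. It is smooth, projective and geometrically integral.
\end{defn}

Let $X=\Kum Y$. The branch divisor in $X$ is a projective bundle over $T$. Let $X^\circ$ be its complement, and let $\tau\in H^1(X^\circ,\mu_2)$ be the class of the double cover $Y\smallsetminus T\to X^\circ$. Since $T$ has degree a power of $2$, the variety $X$ has a zero-cycle of degree $1$ if and only if it has a closed point of odd degree.

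For an extension $F/k$ and $t\in F^*$, let $Y^t$ be the quadratic twist of $Y_F$ by $t$ with respect to $\iota$. It is a $2$-covering of the twist $A^t$ and it contains $T_F$. A product of $2$-coverings is a $2$-covering, and twisting commutes with products.

\begin{lemma}\label{lem:twist}
If $P\in X^\circ(F)$ and $t$ represents $\tau(P)\in F^*/F^{*2}$, then $Y^t(F)\neq\emptyset$. Moreover, $X(F)\neq\emptyset$ if and only if $Y^t(F)\neq\emptyset$ for some $t\in F^*$.
\end{lemma}

\begin{proof}
The fibre of $Y^t\smallsetminus T_F\to X^\circ_F$ above $P$ has trivial class, which gives the first assertion. An $F$-point of the branch divisor maps to a point of $T(F)\subset Y(F)$. Conversely, an $F$-point of $Y^t$ lifts to the blow-up of $Y^t$ along $T_F$, and this blow-up maps to $X_F$.
\end{proof}

Let $f\in k[x]$ be separable of positive degree divisible by $4$. Let $C_f$ be the smooth projective curve $y^2=f(x)$. Its genus $\gamma$ is odd. Let $\eta$ be the class of a fibre of $x$. The hyperelliptic involution acts on $Y_f:=\Pic^1_{C_f/k}$ by $D\mapsto\eta-D$. This makes $Y_f$ a $2$-covering of the Jacobian, and $Y_f^t=Y_{tf}$. The next lemma is standard; compare \cite{CTSS}.

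\begin{lemma}\label{lem:odd}
We have $Y_f^t(F)\neq\emptyset$ if and only if there are an extension $F'/F$ of odd degree and an element $x\in F'$ such that $f(x)\in tF'^{*2}$.
\end{lemma}

\begin{proof}
Such an $x$ gives a divisor of odd degree on $C_{tf}$, and subtracting a multiple of $\eta$ gives a point of $Y_f^t(F)$. Conversely, let $L\in Y^t_f(F)$. For large $j$, the linear system $|L+j\eta|$ is a Severi--Brauer variety of even dimension $2j+1-\gamma$. It therefore has a point over an extension of odd degree, so $C_{tf}$ has a divisor of odd degree. Move this divisor away from the points with $y=0$ or $x=\infty$. Some closed point in its support has odd degree.
\end{proof}

\section{Points of odd degree over local fields}\label{sec:local}

\begin{prop}\label{prop:local}
Let $X=\Kum Y$ be a Kummer variety over a non-dyadic local field $F$. If $X$ has a point over an extension $F'/F$ of odd degree, then $X(F)\neq\emptyset$.
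\end{prop}

\begin{proof}
If $F$ is archimedean, then $F'=F$. Otherwise $F^*/F^{*2}\to F'^*/F'^{*2}$ is an injection between groups of order $4$, hence a bijection. By Lemma~\ref{lem:twist}, there is then $t\in F^*$ with $Y^t(F')\neq\emptyset$. The class of $Y^t$ in $H^1(F,A^t)$ is killed by $2$ and by $[F':F]$, so it is zero. Now apply Lemma~\ref{lem:twist} again.
\end{proof}

\begin{lemma}\label{lem:els}
Let $X$ be a Kummer variety over a number field $k$. Let $l/k$ be an extension of odd degree which embeds over $k$ into $k_u$ for every dyadic place $u$. If $X(l)\neq\emptyset$, then $X(\A_k)\neq\emptyset$.
\end{lemma}

\begin{proof}
There are points at the dyadic places by hypothesis. Above any other place of $k$ lies a place of $l$ of odd local degree, and Proposition~\ref{prop:local} applies.
\end{proof}

\section{A Brauer class attached to a biquadratic extension}\label{sec:class}

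Let $k$ be a number field, let $a,b\in k^*$, and put $d=ab$. Suppose that $f,g\in k[x]$ are separable, of positive degrees divisible by $4$, and of the form
\begin{equation}\label{eq:shape}
f=\N_a(P_1)\,\N_b(P_2),\qquad g=\N_d(P_3),
\end{equation}
where $P_1,P_2,P_3$ are polynomials over $k[\sqrt a]$, $k[\sqrt b]$, $k[\sqrt d]$ respectively. Put $Y=Y_f\times Y_g$ and $X=\Kum Y$.

\begin{lemma}\label{lem:symbol}
Let $F/k$ be an extension in which one of $a,b,d$ is a square. If $t\in F^*$ and $Y^t(F)\neq\emptyset$, then $(t,a)=0$ in $\Br F$.
\end{lemma}

\begin{proof}
Restriction to an extension of odd degree is injective on $(\Br F)[2]$. Applying Lemma~\ref{lem:odd} to $f$ and then to $g$, we may therefore assume that $t=\N_a(u_1)\N_b(u_2)=\N_d(u_3)$ over $F$. If $a$ is a square, there is nothing to prove. If $b$ is a square, then $(t,a)=(t,d)=0$. If $d$ is a square, then $F[\sqrt b]\cong F[\sqrt a]$, so $t$ is a norm from $F[\sqrt a]$.
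\end{proof}

\begin{prop}\label{prop:class}
The class $\mathcal A=\tau\cup(a)\in\Br X^\circ$ lies in $\Br X$. If $F\supset k$ is a local field, then every value of $\mathcal A$ on $X(F)$ has the form $(t,a)$ with $Y^t(F)\neq\emptyset$. In particular, $\mathcal A$ vanishes on $X(F)$ if one of $a,b,d$ is a square in $F$.
\end{prop}

\begin{proof}
The residue of $\mathcal A$ along a component of the branch divisor is the class of $a$. By purity, it suffices to show that $a$ is a square in the residue field $E$ of each closed point of $T$. Suppose not. By Chebotarev's theorem, $E$ has a finite non-dyadic place $w$ at which $a$ and $b$ are units and $a$ is not a square. Then $b$ or $d$ is a square in $E_w$. If $t$ is a uniformiser of $E_w$, then $Y^t(E_w)\supset T(E_w)\neq\emptyset$ and $(t,a)\neq0$. This contradicts Lemma~\ref{lem:symbol}.

The set $X^\circ(F)$ is dense in $X(F)$, and the evaluation of $\mathcal A$ is locally constant. The remaining assertions thus follow from Lemmas~\ref{lem:twist} and~\ref{lem:symbol}.
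\end{proof}

\section{A Kummer surface with a cubic point}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Take $a=-1$, $b=2$ and $d=-2$. Put $U=z^2+3z-1$ and $V=z^2+z-1$, and let
\[
f=(x^2+1)(x^2-2),\qquad g=(2V)^2+2U^2=2(3z^4+10z^3+5z^2-10z+3).
\]
These have the form \eqref{eq:shape}. The polynomials $U$ and $V$ are coprime, and $U+V\sqrt{-2}$ has discriminant $3+14\sqrt{-2}\neq0$, so $g$ is separable. Both curves have genus $1$, so $Y=C_f\times C_g$, and $X=\Kum Y$ is the surface in the statement.

\medskip
\noindent\emph{Step 1: the obstruction.} At every place other than $2$, one of $-1,2,-2$ is a square. By Proposition~\ref{prop:class}, $\mathcal A$ vanishes on the local points there.

Now view $U$, $V$ and $g$ as binary forms. Both $U$ and $V$ are congruent to $z_0^2+z_0z_1+z_1^2$ modulo $2$, so they are odd at every primitive pair $(z_0,z_1)\in\Z_2^2$. At such a pair, $g/2=U^2+2V^2\equiv3\pmod 8$. Hence $C_{tg}(\Q_2)\neq\emptyset$ implies $t\in6\,\Q_2^{*2}$. As $(6,-1)\neq0$ in $\Br\Q_2$, the class $\mathcal A$ has invariant $1/2$ on all of $X(\Q_2)$. Therefore $X(\A_\Q)^{\Br X}=\emptyset$.

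\medskip
\noindent\emph{Step 2: the cubic point.} The polynomial $h=x^3+2x^2+1$ has no rational root, so it is irreducible. Let $\theta$ be a root and put $t=(\theta+1)^2+2$. From $\theta^3+2\theta^2=-1$ we obtain
\[
f(\theta)=3\theta^2-\theta=\theta^2t,\qquad (\theta+1)V(\theta)=-2,\qquad V(\theta)^2=-U(\theta).
\]
Consequently
\[
g(\theta)=V(\theta)^4\left(\frac{4}{V(\theta)^2}+2\right)=U(\theta)^2\,t.
\]
Thus $Y^t(\Q(\theta))\neq\emptyset$, and $(x,y,z)=(\theta,\ \theta\,U(\theta)\,t,\ \theta)$ is a point of $X$.

\medskip
\noindent\emph{Step 3: local solubility.} The polynomial $h$ has the simple root $1$ modulo $2$, so $\Q(\theta)$ embeds into $\Q_2$. Lemma~\ref{lem:els} gives $X(\A_\Q)\neq\emptyset$.
\end{proof}

\section{Prescribing the least odd degree}\label{sec:main}

In this section, $k$ is a number field, $v$ is a dyadic place of $k$, $n\geq3$ is odd, and $e=n-1$. We first choose a local field which cannot be reached from a smaller one by an extension of odd degree.

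\begin{lemma}\label{lem:K}
There is an extension $K/k_v$ of degree $e$ such that:
\begin{enumerate}
\item $K$ contains at most one quadratic extension of $k_v$;
\item if $[F:k_v]<e$ and $F'/F$ has odd degree, then $K$ does not embed into $F'$ over $k_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=2^mr$ with $r$ odd and $m\geq1$. Let $E/k_v$ be unramified of degree $r$, with Galois group $\Delta$. The principal units of $E$ form a $\Delta$-equivariant direct factor of $E^*$. Their quotient by torsion is a $\Z_2[\Delta]$-lattice, which is rationally free by the logarithm and the normal basis theorem. Since $r$ is odd, $\Z_2[\Delta]$ is a product of discrete valuation rings, so this lattice is free. Hence $R=(\Z/2^m)[\Delta]$ is a quotient of the $\Delta$-module $E^*$ by an open subgroup.

By local class field theory, there is an abelian extension $M/E$, Galois over $k_v$, with $\Gal(M/E)\cong R$ as $\Delta$-modules. Put $G=\Gal(M/k_v)$. Let $R_1\subset R$ consist of the elements whose coefficient at $1\in\Delta$ is zero, and let $K$ be its fixed field. Then $K/E$ is cyclic of degree $2^m$. As $[E:k_v]$ is odd, this gives (1).

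Suppose that $K\subset F'$ with $F'/F$ of odd degree. Let $H'\subset H\subset G$ be the images of the absolute Galois groups of $F'$ and $F$. Then $H'\subset R_1$ and $[H:H']$ is odd. Since $H\cap R$ is a $2$-group between $H'$ and $H$, we have $H\cap R=H'\subset R_1$. This subgroup is stable under the image of $H$ in $\Delta$, which has order $s$, say. So all elements of $H\cap R$ have coefficient zero at these $s$ elements of $\Delta$. It follows that
\[
[F:k_v]\geq[G:H]\geq 2^{ms}\,r/s\geq2^mr=e.
\]
This proves (2).
\end{proof}

Fix such a field $K$. Let $\omega$ be an integral generator of $K/k_v$, with minimal polynomial $U\in k_v[z]$. Let $\delta\leq1$ be the least distance between two distinct roots of $U$.

\begin{lemma}\label{lem:pin}
Let $t_0\in k_v^*$. Let $g\in k_v[z]$ have degree at most $2e$, and suppose that
\begin{equation}\label{eq:close}
\text{all coefficients of } t_0^{-1}g-U^2 \text{ have absolute value less than } |4|\,\delta^{2e}.
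\end{equation}
If $[F:k_v]<e$ and $F'/F$ has odd degree, then $g(z)\in t_0F'^{*2}$ for all $z\in F'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, $U$ has no root in $F'$. By Krasner's lemma, $z$ has distance at least $\delta$ from each root of $U$. Hence $|U(z)|\geq\delta^e\max(1,|z|)^e$. Therefore $g(z)=t_0U(z)^2(1+\epsilon)$ with $|\epsilon|<|4|$, and $1+\epsilon$ is a square by Hensel's lemma.
\end{proof}

\begin{lemma}\label{lem:ab}
There are $a,b\in k^*$ which are independent in $K^*/K^{*2}$ and such that, at every place of $k$ other than $v$, one of $a,b,ab$ is a square.
\end{lemma}

\begin{proof}
The $\F_2$-vector space $W=k_v^*/k_v^{*2}$ has dimension at least $3$, because $v$ is dyadic, and the Hilbert symbol on $W$ is non-degenerate. By Lemma~\ref{lem:K}(1), there is a non-trivial $c\in W$ whose span contains the kernel of $W\to K^*/K^{*2}$. Choose $a_v\in W$ with $a_v\neq c$ and $(a_v,c)\neq0$. The space $a_v^\perp$ has dimension at least $2$ and does not contain $c$. So it contains an element $b_v$ outside the span of $a_v$ and $c$. Then $a_v$ and $b_v$ are independent in $K^*/K^{*2}$, and $(a_v,b_v)=0$.

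Choose $a\in k^*$ in the class $a_v$. Let $S$ consist of the archimedean places, the dyadic places and the places where $a$ is not a unit. By Dirichlet's theorem, there is $b\in k^*$ in the class $b_v$ at $v$, which is a square at the other places of $S$, a uniformiser at one place $u'\notin S$, and a unit elsewhere. Outside $S\cup\{u'\}$ the unit group modulo squares has order $2$, so one of $a,b,ab$ is a square. Finally, $(a,b)$ is trivial at all places other than $u'$, hence also at $u'$ by reciprocity. Thus $a$ is a square at $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a,b$ as in Lemma~\ref{lem:ab} and put $d=ab$. By weak approximation for polynomials and Krasner's lemma, there is a field extension $l/k$ of degree $n$ which splits completely at the dyadic places other than $v$ and satisfies
\[
l_v:=l\otimes_kk_v\cong k_v\times K.
\]
Here irreducibility is imposed at one auxiliary place. Let $w_0$ and $w_1$ be the places of $l$ above $v$, with completions $k_v$ and $K$.

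\medskip
\noindent\emph{Step 1: the twist.} Since $a$ and $b$ are independent modulo squares in both $k_v$ and $K$, there are $t_0\in k_v^*$ and $t_1\in K^*$ such that $(t_i,a)$ and $(t_i,b)$ are non-zero for $i=0,1$.

Let $S$ consist of the archimedean and dyadic places of $l$ and the places where $a$ or $b$ is not a unit. Dirichlet's theorem gives $t\in l^*$ which lies in the square class of $t_i$ at $w_i$, is a square at the other places of $S$, and is a unit at all but one place outside $S$. By reciprocity, each of $(t,a),(t,b)\in\Br l$ is ramified exactly at $w_0$ and $w_1$. Hence $(t,d)=0$, and $t=\N_d(\xi)$ for some $\xi\in l(\sqrt d)^*$.

Consider the quadratic form $\langle1,-a,-t,tb\rangle$ over $l$. Away from $w_0$ and $w_1$ it is locally isotropic, because $(t,a)$ is trivial there. At $w_0$ and $w_1$ it is isotropic because it has rank $4$ and its discriminant $d$ is not a square. By the Hasse--Minkowski theorem it is isotropic over $l$. Since $a$ and $b$ are not squares in $l$, we obtain
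\begin{equation}\label{eq:t}
t=\N_a(u_1)\,\N_b(u_2)=\N_d(\xi),\qquad u_1\in l(\sqrt a)^*,\quad u_2\in l(\sqrt b)^*.
\end{equation}

\medskip
\noindent\emph{Step 2: the polynomial $g$.} Let $\mathcal N$ be the set of polynomials $P\in k_v(\sqrt d)[z]$ of degree at most $e$ such that $\N_d(P)$ satisfies \eqref{eq:close} and is separable. For such a $P$, the polynomial $\N_d(P)$ has degree exactly $2e$. The set $\mathcal N$ is open.

The element $\theta_v=(0,\omega)$ generates the $k_v$-algebra $l_v$, which has dimension $e+1$. So there is $D\in k_v(\sqrt d)[z]$ of degree at most $e$ such that $D(0)=0$ and $D(\omega)$ is the image of $\xi$ in $K(\sqrt d)$. As $(t_0,d)=0$, we can write $t_0=\N_d(\xi_0)$ with $\xi_0\in k_v(\sqrt d)^*$. For a sufficiently small $\epsilon\in k_v^*$, the polynomial
\[
P_v=\xi_0U+\epsilon D
\]
has norm satisfying \eqref{eq:close}. Moreover,
\begin{equation}\label{eq:value}
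\N_d(P_v(\theta_v))\in t\,l_v^{*2},
\end{equation}
since the left-hand side equals $(t_0U(0)^2,\epsilon^2t)$. Conditions \eqref{eq:close} and \eqref{eq:value} are open in $P_v$, and separability of the norm is a non-empty Zariski-open condition. After a small change of $P_v$ we may therefore assume that $P_v\in\mathcal N$ and that \eqref{eq:value} still holds.

By \eqref{eq:value} and Hilbert's Theorem 90, we have $P_v(\theta_v)=\xi\lambda_v\mu_v/\overline{\mu_v}$ with $\lambda_v\in l_v^*$ and $\mu_v\in l_v[\sqrt d]^*$. Choose $\theta\in l$, $\lambda\in l^*$ and $\mu\in l(\sqrt d)^*$ close to $\theta_v$, $\lambda_v$ and $\mu_v$. Then $l=k(\theta)$, so there is a unique $P_3\in k(\sqrt d)[z]$ of degree at most $e$ with
\[
P_3(\theta)=\xi\lambda\mu/\overline\mu .
\]
This interpolating polynomial depends continuously on the data, so $P_3\in\mathcal N$ if the approximations are close enough. Put $g=\N_d(P_3)\in k[z]$. It is separable of degree $2e$, which is divisible by $4$. It satisfies \eqref{eq:close}, and $g(\theta)=t\lambda^2$.

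\medskip
\noindent\emph{Step 3: the polynomial $f$.} Let $h$ be the minimal polynomial of $\theta$ over $k$. Choose $Q_1\in k(\sqrt a)[x]$ and $Q_2\in k(\sqrt b)[x]$ of degree less than $n$ with $Q_i(\theta)=u_i$. These polynomials and their conjugates are coprime to $h$. For $\alpha\in k(\sqrt a)^*$ and $\beta\in k(\sqrt b)^*$, put
\[
f=\N_a(Q_1+\alpha h)\,\N_b(Q_2+\beta h).
\]
Then $f$ has degree $4n$, and $f(\theta)=t$ by \eqref{eq:t}.

Over $\overline k$, each of the four factors of $f$ moves in a pencil without base points. A general member of such a pencil is separable and has no root in a given finite set. The quadruples $(\alpha,\overline\alpha,\beta,\overline\beta)$ are Zariski dense in $\overline k^{\,4}$. We may thus choose $\alpha$ and $\beta$ so that $f$ is separable.

\medskip
\noindent\emph{Step 4: points.} Let $Y=Y_f\times Y_g$ and $X=\Kum Y$. The dimension of $X$ is $(2n-1)+(e-1)=3n-3$. Since $f(\theta)$ and $g(\theta)$ lie in $t\,l^{*2}$, Lemmas~\ref{lem:odd} and~\ref{lem:twist} give $X(l)\neq\emptyset$. Lemma~\ref{lem:els} then gives assertion (1).

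\medskip
\noindent\emph{Step 5: the obstruction.} The polynomials $f$ and $g$ have the form \eqref{eq:shape}, so Proposition~\ref{prop:class} provides a class $\mathcal A\in\Br X$. Let $k'/k$ have odd degree less than $n$. Then $[k':k]\leq n-2<e$. Let $w$ be a place of $k'$ and put $F=k'_w$.

If $w\nmid v$, then one of $a,b,d$ is a square in $F$, and $\mathcal A$ vanishes on $X(F)$.

Suppose that $w\mid v$. Every value of $\mathcal A$ on $X(F)$ has the form $(s,a)$ with $Y_g^s(F)\neq\emptyset$. By Lemma~\ref{lem:odd}, there are an extension $F'/F$ of odd degree and $z\in F'$ with $g(z)\in sF'^{*2}$. Since $[F:k_v]<e$, Lemma~\ref{lem:pin} gives $s\in t_0F'^{*2}$. Thus $(s,a)=(t_0,a)$ over $F'$, and hence over $F$. So $\mathcal A$ has constant invariant $[F:k_v]/2$ on $X(F)$.

For every $(x_w)\in X(\A_{k'})$ we conclude that
\[
\sum_w\inv_w\mathcal A(x_w)=\sum_{w\mid v}\frac{[k'_w:k_v]}2=\frac{[k':k]}2=\frac12\quad\text{in }\Q/\Z .
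\]
This proves (3). In particular, $X$ has no closed point of odd degree less than $n$. The image in $X$ of a point of $X(l)$ has degree dividing $n$, so it has degree exactly $n$. This proves (2).
\end{proof}

\begin{thebibliography}{CTSS}

\bibitem[AS]{AS} V. Alexeev and S. Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem[BN]{BN} F. Balestrieri and R. Newton, \emph{Arithmetic of rational points and zero-cycles on Kummer varieties}, arXiv preprint, April 2018.

\bibitem[CF]{CF} J. W. S. Cassels and A. Fr\"ohlich (eds.), \emph{Algebraic Number Theory}, Academic Press, 1967.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995).

\bibitem[CT14]{CT14} J.-L. Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014).

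\bibitem[CTC]{CTC} J.-L. Colliot-Th\'el\`ene and D. Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. \textbf{39} (1979).

\bibitem[CTSS]{CTSS} J.-L. Colliot-Th\'el\`ene, F. Scavia and A. Skorobogatov, \emph{Zero-cycles on surfaces dominated by products of hyperelliptic curves}, arXiv:2607.18906.

\bibitem[CN]{CN} P. Corn and M. Nakahara, \emph{Brauer--Manin obstructions on degree 2 K3 surfaces}, Res. Number Theory \textbf{4} (2018).

\bibitem[CV]{CV} B. Creutz and B. Viray, \emph{Degree and the Brauer--Manin obstruction}, with an appendix by A. N. Skorobogatov, Algebra Number Theory \textbf{12} (2018).

\bibitem[HS]{HS} Y. Harpaz and A. N. Skorobogatov, \emph{Hasse principle for Kummer varieties}, Algebra Number Theory \textbf{10} (2016).

\bibitem[Lia]{Liang} Y. Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013).

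\end{thebibliography}

\end{document}
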